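\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}[1]{\langle #1\rangle}

\title[A short proof of non-explosion]{A short proof of non-explosion for rough
differential equations with unbounded vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note gives a short proof of the theorem of Bailleul and Catellier on global
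solution flows for rough differential equations with unbounded vector fields. For a
suitable distance on the tangent bundle, a single induction controls both the growth
and the derivative of the approximate flows, and no local theory is needed.
\end{abstract}

\maketitle

\section{Introduction}

Lyons' theory \cite{Lyons} solves the rough differential equation
\begin{equation}\label{eq:intro}
dz_t=\mathrm{F}(z_t)\,d\bX_t,\qquad \mathrm{F}=(V_1,\dots,V_\ell),
\end{equation}
for all times when the vector fields and enough of their derivatives are bounded. In
contrast with ordinary differential equations, linear growth of the $V_i$ does not
rule out explosion; see the example of Gubinelli and Lejay in \cite{LejayGlobal}. The
increments of $z$ involve the functions
\[
F_I:=V_{i_1}\cdots V_{i_k}\Id,\qquad I=(i_1,\dots,i_k),\quad k\le[p],
\]
and these have to be controlled too. After the works of Davie \cite{Davie} and Lejay
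\cite{LejayGlobal} on the range $2\le p<3$, Bailleul and Catellier \cite{BC} obtained a
criterion for weak geometric H\"older $p$-rough paths with any $p>1$. Its simplest case
reads as follows.

\begin{thm}\label{thm:simple}
If the $F_I$ with $1\le|I|\le[p]$ are $C^2$, with bounded first and second derivatives,
then \eqref{eq:intro} has a unique solution flow, defined for all times and all initial
conditions.
\end{thm}

Their full result, Theorem \ref{thm:main} below, allows a drift and time-dependent
vector fields, and comes with quantitative estimates. The following works are the
closest to the proof given here.

\begin{itemize}
\item The proof in \cite{BC} follows the approximate flow method of Bailleul
\cite{Bailleul}. After an iterated Taylor expansion, it runs one induction for the
values of the composed approximate flows and a second one for their derivatives. The
second only works on time intervals that shrink as the initial condition grows. It
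gives local flows, which are then patched together.

\item Lejay \cite{LejayFlow} put the Taylor expansion in closed form and deduced the
composition rule for the approximate flows. Lemma \ref{lem:lejay} is his formula, and
we use it as he does. We obtain it by one differentiation, in the manner of Duhamel,
rather than by iteration.

\item Brault and Lejay \cite[Theorem 1]{BL1} extended an induction of Davie
\cite{Davie} to almost flows on a metric space, with a weight that accounts for growth.
This bounds the values of the compositions. Lipschitz bounds require a separate theory
of stable almost flows \cite{BL2}. We use the same induction, without the weight.

\item Driver \cite{Driver} proved global existence on a manifold when the fields, their
brackets and some of their covariant derivatives are bounded for a complete Riemannian
metric. The idea of turning growth into boundedness by a choice of metric is found there.

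\item Agabiti, Bonicelli and Zambotti \cite{ABZ} prove a priori bounds for branched
equations with Lipschitz elementary differentials, by a combinatorial analysis of Taylor
remainders, and defer well-posedness to a later paper. Criteria of a different kind,
which allow unbounded derivatives, are given in \cite{LiYing,Ying}.
\end{itemize}

The point of this note is that growth and stability follow from one and the same
estimate. We lift the approximate flows to pairs $(x,v)$ made of a point and a tangent
vector, and measure lengths with
\[
\frac{1}{(1+|x|)^\alpha}\Big(|dx|+\frac{|dv|}{1+|v|}\Big),
\]
where $\alpha\in[0,1]$ is the growth exponent of the vector fields. The lifted maps then
satisfy estimates that are uniform in $(x,v)$, so the plain form of Davie's induction
applies. Its $x$-component is the non-explosion bound, and its $v$-component is the
Lipschitz bound that gives convergence and uniqueness. Both hold on time intervals whose
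length does not depend on the initial condition. The second induction, the local
existence theorem and the patching of local flows all disappear. The proof uses nothing
about rough paths beyond their definition.

Theorem \ref{thm:main} is stated in Section \ref{sec:flows} and deduced there from two
propositions, which are proved in Section \ref{sec:proof}. One bound printed in \cite{BC}
lacks a necessary factor; see the remark after the theorem. Section \ref{sec:ext} records
two by-products.

\medskip
\noindent\textbf{Notations.}
\begin{itemize}
\item We fix $p>1$ and $T>0$, and set $m:=[p]$ and $\theta:=\frac{m+1}{p}>1$. Times
satisfy $0\le s\le t\le T$. We write $\br{x}:=1+|x|$, and $B_R$ for the closed ball of
radius $R$ centred at $0$ in $\RR^d$.

\item A vector field $V$ acts on functions by $Vf=(Df)V$. For a word $I=(i_1,\dots,i_k)$
in the letters $1,\dots,\ell$, of length $|I|=k$, we set $V_I:=V_{i_1}\cdots V_{i_k}$ and
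$V_{[I]}:=[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]]$. The tensors $e_I$ and $e_{[I]}$ are
built in the same way from the canonical basis of $\RR^\ell$.

\item A weak geometric H\"older $p$-rough path is a family
$\bX_{ts}=1+\sum_{1\le|I|\le m}X^I_{ts}e_I$ in the truncated tensor algebra
$T^m(\RR^\ell)$ with three properties: $\bX_{us}\bX_{tu}=\bX_{ts}$ for $s\le u\le t$; the
logarithm $\Lambda_{ts}:=\log\bX_{ts}$ is a Lie polynomial; and its levels $X^k$ satisfy
\[
\|\bX\|:=\max_{1\le k\le m}\ \sup_{s<t}\ |X^k_{ts}|^{1/k}\,(t-s)^{-1/p}<\infty.
\]
We set
\[
\delta_{ts}:=(1+\|\bX\|)\,(t-s)^{1/p},\qquad\text{so that}\qquad
|X^k_{ts}|\le\delta_{ts}^k,\quad t-s\le\delta_{ts}^p.
\]

\item Constants, including those implicit in $\lesssim$, depend only on
$p,\alpha,d,\ell,T$ and the bounds in Assumptions \ref{hyp:space} and \ref{hyp:time},
unless a subscript says otherwise.
\end{itemize}

\section{Global solution flows}\label{sec:flows}

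Fix $\alpha\in[0,1]$, and let $\cV$ be the space of $C^2$ maps $w:\RR^d\to\RR^d$ such that
\[
\|w\|_\alpha:=\sup_x\Big(\br{x}^{-\alpha}|w(x)|+|Dw(x)|+|D^2w(x)|\Big)<\infty.
\]
Let $V_0,V_1,\dots,V_\ell$ be time-dependent vector fields on $\RR^d$, and set
$F_I(s,\cdot):=V_I(s,\cdot)\Id$.

\begin{assum}[Space]\label{hyp:space}
The maps $V_0(s,\cdot)$ and $F_I(s,\cdot)$, for $s\in[0,T]$ and $1\le|I|\le m$, form a
bounded subset of $\cV$.
\end{assum}

\begin{assum}[Time]\label{hyp:time}
For $1\le|I|\le m$ and all $s,t,x$,
\begin{align*}
|V_0(t,x)-V_0(s,x)|&\lesssim\br{x}^\alpha(t-s)^{\theta-1},\\
|F_I(t,x)-F_I(s,x)|+|DF_I(t,x)-DF_I(s,x)|&\lesssim\br{x}^\alpha(t-s)^{m/p}.
\end{align*}
\end{assum}

Both are implied by the assumptions of \cite{BC}: keep only the products of brackets of
length one, and the smallest time exponents allowed. The conditions of \cite{BC} on
products that involve $V_0$ will not be needed. The equation under study is
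\begin{equation}\label{eq:rde}
d\varphi_t=V_0(t,\varphi_t)\,dt+\mathrm{F}(t,\varphi_t)\,d\bX_t.
\end{equation}
Write $\Lambda_{ts}=\sum_I\Lambda^I_{ts}e_{[I]}$, and let $\mu_{ts}$ be the time $1$ map of
the vector field
\begin{equation}\label{eq:mu}
(t-s)V_0(s,\cdot)+\sum_{1\le|I|\le m}\Lambda^I_{ts}V_{[I]}(s,\cdot).
\end{equation}
A flow is a family of maps $\varphi_{ts}:\RR^d\to\RR^d$ with
$\varphi_{tu}\circ\varphi_{us}=\varphi_{ts}$ for $s\le u\le t$.

\begin{defn}[\cite{Bailleul,BC}]\label{def:sol}
A flow $\varphi$ is a solution flow to \eqref{eq:rde} if there are an exponent $\eta>1$
independent of $\bX$, a constant $\varepsilon_\bX>0$ and constants $C_{R,\bX}$ such that
\[
\sup_{x\in B_R}|\varphi_{ts}(x)-\mu_{ts}(x)|\le C_{R,\bX}\,(t-s)^\eta
\qquad\text{for all $R>0$ and $t-s\le\varepsilon_\bX$.}
\]
\end{defn}

\begin{thm}[Bailleul--Catellier]\label{thm:main}
Under Assumptions \ref{hyp:space} and \ref{hyp:time}, equation \eqref{eq:rde} has a unique
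solution flow $\varphi$. There are positive constants $c_1,\dots,c_4$ for which the
following holds.
\begin{enumerate}
\item[(i)] Definition \ref{def:sol} is satisfied with
\[
\eta=\theta,\qquad\varepsilon_\bX=c_1(1+\|\bX\|)^{-p},\qquad
C_{R,\bX}=c_2(1+R)^\alpha(1+\|\bX\|)^{m+1}.
\]
\item[(ii)] For $f\in C^{m+1}_b$, $t-s\le\varepsilon_\bX$ and $x\in B_R$,
\begin{multline*}
\Big|f(\varphi_{ts}(x))-\Big\{f+(t-s)V_0(s,\cdot)f
+\sum_{1\le|I|\le m}X^I_{ts}V_I(s,\cdot)f\Big\}(x)\Big|\\
\lesssim\|f\|_{C^{m+1}_b}(1+R)^{\alpha(m+1)}(1+\|\bX\|)^{m+1}(t-s)^\theta.
\end{multline*}
For $f=\Id$ the same holds with $(1+R)^\alpha$ in place of
$\|f\|_{C^{m+1}_b}(1+R)^{\alpha(m+1)}$.
\item[(iii)] The flow is continuous in $(s,t,x)$, and it depends continuously on $\bX$ for
the topology of uniform convergence on bounded sets.
\item[(iv)] With $N:=[c_3(1+\|\bX\|)^p]$, one has for all $s\le t$
\[
\sup_{x\in B_R}|\varphi_{ts}(x)-x|\lesssim
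\begin{cases}
(1+R)\bigg(\Big(1+c_4\dfrac{N(t-s)^{1/p}}{(1+R)^{1-\alpha}}\Big)^{\frac1{1-\alpha}}-1\bigg),
&\alpha<1,\\[2ex]
(1+R)\,(1+\|\bX\|)\,(t-s)^{1/p}\,e^{c_4N(t-s)^{1/p}},&\alpha=1.
\end{cases}
\]
\end{enumerate}
\end{thm}

Theorem \ref{thm:simple} is the time-independent case with $\alpha=1$ and $V_0=0$.

\begin{rem}
In the 2018 arXiv version of \cite{BC}, the last bound is printed without the factor
$1+\|\bX\|$. That form follows from (iv) if its implicit constant may depend on $\|\bX\|$,
and it is false otherwise. Indeed, take $d=\ell=1$, $V_0=0$, $V_1(x)=x$ and
$\Lambda_{ts}=(h_t-h_s)e_1$ with $h_t=Mt^{1/p}$. Then $\|\bX\|=M$ and
$\varphi_{ts}(x)=\mu_{ts}(x)=e^{h_t-h_s}x$, so $t^{-1/p}|\varphi_{t0}(1)-1|$ tends to $M$ as
$t\to0$.
\end{rem}

Since no time regularity is assumed on $DV_0$, it is better not to freeze the drift. Let
$\nu_{ts}$ be defined like $\mu_{ts}$, with $(t-s)V_0(s,\cdot)$ replaced in \eqref{eq:mu} by
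\[
w_{ts}:=\int_s^tV_0(r,\cdot)\,dr.
\]
Differentiation under the integral sign gives $\|w_{ts}\|_\alpha\lesssim t-s$. Given a
partition $\pi$ and two of its points $s\le t$, we denote by $\nu^\pi_{ts}$ the composition
of the maps $\nu$ over the successive steps of $\pi$ from $s$ to $t$. The mesh of $\pi$ is
$|\pi|$.

\begin{prop}[One step]\label{prop:one}
Let $s\le u\le t$ with $\delta:=\delta_{ts}\le1$, and set
$g:=\nu_{tu}\circ\nu_{us}-\nu_{ts}$. Then
\begin{align}
\|\nu_{ts}-\Id\|_\alpha&\lesssim\delta,\label{eq:near}\\
|g(x)|+|Dg(x)|&\lesssim\delta^{m+1}\br{x}^\alpha,\label{eq:defect}\\
|\nu_{ts}(x)-\mu_{ts}(x)|&\lesssim\delta^{m+1}\br{x}^\alpha,\label{eq:munu}
\end{align}
and the estimates of Theorem \ref{thm:main}\,(ii) hold with $\mu_{ts}$ in place of
$\varphi_{ts}$.
\end{prop}

\begin{prop}[Any number of steps]\label{prop:many}
There are constants $\delta_0\in(0,1]$ and $C$ such that, if $\delta_{ts}\le\delta_0$, every
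partition $\pi$ of $[s,t]$ satisfies
\begin{equation}\label{eq:many}
|\nu^\pi_{ts}(x)-\nu_{ts}(x)|\le C\delta_{ts}^{m+1}\br{x}^\alpha,\qquad
|D\nu^\pi_{ts}(x)|\le e^{C\br{x}^\alpha}\qquad(x\in\RR^d).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $[s,t]$ \emph{short} if $\delta_{ts}\le\delta_0$. On short intervals, \eqref{eq:near}
and \eqref{eq:many} give
\begin{equation}\label{eq:move}
|\nu^\pi_{ts}(x)-x|\lesssim\delta_{ts}\br{x}^\alpha.
\end{equation}
We use the classical telescoping argument for numerical schemes. Let
$\pi=\{t_0<\dots<t_n\}$ be a partition of a short interval $[s,t]$, and let
$z_0,\dots,z_n\in B_R$ satisfy
\begin{equation}\label{eq:local}
|z_{i+1}-\nu_{t_{i+1}t_i}(z_i)|\le A\,(t_{i+1}-t_i)^\eta
\end{equation}
for some $A$ and some $\eta>1$. The points $\nu_{t_{i+1}t_i}(z_i)$ lie in a ball whose
radius depends only on $R$, so the derivative bound in \eqref{eq:many} yields
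\begin{equation}\label{eq:fan}
|z_n-\nu^\pi_{ts}(z_0)|\le\sum_{i=0}^{n-1}
\big|\nu^\pi_{tt_{i+1}}(z_{i+1})-\nu^\pi_{tt_{i+1}}\big(\nu_{t_{i+1}t_i}(z_i)\big)\big|
\le C_R\,A\,|\pi|^{\eta-1}.
\end{equation}

\smallskip\noindent\emph{Existence, (i) and (ii).}
Let $\pi'$ refine $\pi$, and let $x\in B_R$. By \eqref{eq:move} and \eqref{eq:many}, the
points $z_i=\nu^{\pi'}_{t_is}(x)$ stay in a ball that depends only on $R$ and satisfy
\eqref{eq:local} with $\eta=\theta$. Hence
\begin{equation}\label{eq:cauchy}
\sup_{x\in B_R}|\nu^{\pi'}_{ts}(x)-\nu^\pi_{ts}(x)|\le C_R\,(1+\|\bX\|)^{m+1}|\pi|^{\theta-1}.
\end{equation}
Two partitions have a common refinement, so $\nu^\pi_{ts}$ converges locally uniformly to
a continuous map $\varphi_{ts}$ as $|\pi|\to0$. Partitions that contain $u$ give
$\varphi_{ts}=\varphi_{tu}\circ\varphi_{us}$. For an arbitrary interval, define
$\varphi_{ts}$ by composition along a partition into short intervals. The result is
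unchanged by refinement, so it is well defined and is a flow. By \eqref{eq:many} and
\eqref{eq:munu}, we have
$|\varphi_{ts}(x)-\mu_{ts}(x)|\lesssim\delta_{ts}^{m+1}\br{x}^\alpha$ on short intervals. This
is (i), with $c_1=\delta_0^p$. As $f$ is Lipschitz, (ii) follows from (i) and the last
assertion of Proposition \ref{prop:one}.

\smallskip\noindent\emph{Uniqueness.}
Let $\psi$ be a solution flow, with constants $\eta$ and $\varepsilon$; we may assume
$\eta\le\theta$. Let $[s,t]$ be short, of length at most $\varepsilon$. By Definition
\ref{def:sol}, \eqref{eq:near} and \eqref{eq:munu}, the points $z_i=\psi_{t_is}(x)$ are
bounded and satisfy \eqref{eq:local}, with constants independent of $\pi$. Letting
$|\pi|\to0$ in \eqref{eq:fan} gives $\psi_{ts}(x)=\varphi_{ts}(x)$. Two flows that agree on
all small intervals are equal.

\smallskip\noindent\emph{Proof of (iii).}
Consider the rough paths with $\|\bX\|\le M$, with the topology of uniform convergence, and
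use $M$ in place of $\|\bX\|$ in the definition of $\delta_{ts}$. Let $\pi$ cut $[s,t]$ into
$n$ equal steps. Then $\nu^\pi_{ts}(x)$ is continuous in $(\bX,s,t,x)$, by continuous
dependence for ordinary differential equations. By \eqref{eq:cauchy}, it converges as
$n\to\infty$ uniformly in $\bX$, in short $[s,t]$ and in $x\in B_R$. So $\varphi$ is jointly
continuous on short intervals, and then on all intervals, since these split into a fixed
number of equal short ones. The triples $(s,t,x)$ with $x\in B_R$ form a compact set, and
convergence of H\"older rough paths implies uniform convergence with bounded norms. This
gives (iii).

\smallskip\noindent\emph{Proof of (iv).}
Let $\delta=\delta_{ts}>0$ and $x\in B_R$. Cut $[s,t]$ into
$n=\lceil(\delta/\delta_0)^p\rceil$ equal intervals $[t_i,t_{i+1}]$, which are short, and set
$\rho_i:=1+R+|\varphi_{t_is}(x)-x|$. As $\rho_i\ge\br{\varphi_{t_is}(x)}$, \eqref{eq:move}
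gives $\rho_{i+1}-\rho_i\le C\delta n^{-1/p}\rho_i^\alpha$. Therefore, for some constant
$c\ge1$,
\[
\int_{1+R}^{\rho_n}\frac{dr}{r^\alpha}
\le\sum_{i=0}^{n-1}\frac{\rho_{i+1}-\rho_i}{\rho_i^\alpha}
\le C\delta\,n^{1-1/p}\le c\,(\delta+\delta^p)=:\tau.
\]
With $c_3=1$ we have $\tau\lesssim N(t-s)^{1/p}$, because $t-s\le T$. For $\alpha<1$,
computing the integral gives the stated bound. For $\alpha=1$ it gives
$|\varphi_{ts}(x)-x|\le(1+R)(e^\tau-1)$, and
$e^\tau-1\le\tau e^\tau\lesssim\delta e^{2\tau}$.
\end{proof}

\section{Proof of Propositions \ref{prop:one} and \ref{prop:many}}\label{sec:proof}

The first proposition is read off a single identity. The second follows from the first
once the right distance has been chosen.

\subsection{One step}\label{sec:one}

The drift is treated as one more term of top degree. Let $\cA:=T^m(\RR^\ell)\oplus\cV$ be
the graded algebra in which $\cV$ has degree $m$ and all products of degree greater than
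$m$ vanish. Write $a^k$ for the component of degree $k$ of $a\in\cA$. For $w\in\cV$ we have
$e^{\Lambda_{ts}+w}=\bX_{ts}+w$, and the elements $\bZ_{ts}:=\bX_{ts}+w_{ts}$ satisfy
$\bZ_{us}\bZ_{tu}=\bZ_{ts}$.

Freeze a time $s$. For $f$ of class $C^{m+1}$, define $\cL_af$, linearly in $a\in\cA$, by
\[
\cL_1f=f,\qquad\cL_{e_I}f=V_I(s,\cdot)f,\qquad\cL_wf=(Df)w,
\]
and set $\Phi_a=\Phi^s_a:=\cL_a\Id$. By the Leibniz rule,
\begin{equation}\label{eq:leibniz}
V_If\ \text{ is a sum of terms }\ D^nf\,(F_{I_1},\dots,F_{I_n}),\qquad
|I_j|\ge1,\quad\textstyle\sum_j|I_j|=|I|.
\end{equation}
So $\cL_af$ is $C^1$, and it is $C^2$ if $a$ has degree less than $m$.

Lie polynomials act as vector fields: if $q$ is a Lie polynomial of degree $j$ and $a$ has
degree $k\le m-j$, then
\begin{equation}\label{eq:lie}
\cL_{qa}f=D(\cL_af)\,\Phi_q.
\end{equation}
This is the definition when $j=1$. If it holds for $q$, and $j+1+k\le m$, then with
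$h=\cL_af$ the symmetry of $D^2h$ gives
\[
\cL_{[e_i,q]a}f=D(Dh\,\Phi_q)V_i-D(Dh\,V_i)\Phi_q=Dh\,(D\Phi_q\,V_i-DV_i\,\Phi_q).
\]
The case $h=\Id$ identifies the last factor with $\Phi_{[e_i,q]}$, which proves
\eqref{eq:lie} by induction and shows that $\Phi_{e_{[I]}}=V_{[I]}$. Thus $\mu_{ts}$ and
$\nu_{ts}$ are the time $1$ maps of $\Phi^s_\Gamma$, for
\begin{equation}\label{eq:gamma}
\Gamma=\Lambda_{ts}+(t-s)V_0(s,\cdot)\qquad\text{and}\qquad\Gamma=\Lambda_{ts}+w_{ts}
\end{equation}
respectively. Note that \eqref{eq:lie} also holds for $q\in\cV$ and $k=0$, by definition.

\begin{lem}[Lejay's formula \cite{LejayFlow}]\label{lem:lejay}
Let $\Gamma$ be the sum of a Lie polynomial and an element of $\cV$, and let $y_r$ be the
flow of the vector field $\Phi_\Gamma$. For $a\in\cA$, set $b_r:=e^{(1-r)\Gamma}a$. Then
\begin{equation}\label{eq:lejay}
(\cL_af)\circ y_1-\cL_{e^\Gamma a}f
=\sum_{\substack{1\le j,k\le m\\ j+k>m}}\int_0^1
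\big(D(\cL_{b_r^k}f)\,\Phi_{\Gamma^j}\big)\circ y_r\,dr.
\end{equation}
\end{lem}

\begin{proof}
The left-hand side is the increment of $r\mapsto(\cL_{b_r}f)\circ y_r$ over $[0,1]$. Since
$\dot b_r=-\Gamma b_r$, the derivative of this map is
\[
\Big(\sum_{j,k}D(\cL_{b_r^k}f)\,\Phi_{\Gamma^j}
-\sum_{j+k\le m}\cL_{\Gamma^jb_r^k}f\Big)\circ y_r.
\]
The terms with $j+k\le m$ cancel by \eqref{eq:lie}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Say that $a\in\cA$ has \emph{size $\delta$} if $|a^k|\lesssim\delta^k$ for $0\le k\le m$, the
space $\cV$ being normed by $\|\cdot\|_\alpha$. Assumption \ref{hyp:space} then gives
$\|\Phi_{a^k}\|_\alpha\lesssim\delta^k$ for $k\ge1$. Having size $\delta$ is preserved by
products and by the truncated exponential and logarithm. As $t-s\le\delta^p\le\delta^m$,
the element $\bZ_{ts}$ and both elements \eqref{eq:gamma} have size $\delta$, and so do
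their analogues on subintervals of $[s,t]$.

Let $\Gamma$ be one of these logarithms. Then $\|\Phi_\Gamma\|_\alpha\lesssim\delta$, and
Gr\"onwall's lemma, applied in turn to $y_r-\Id$, $Dy_r-\Id$ and $D^2y_r$, gives
$\|y_r-\Id\|_\alpha\lesssim\delta$ for $0\le r\le1$. This proves \eqref{eq:near}.

Write $h\approx h'$ if $|h-h'|+|Dh-Dh'|\lesssim\delta^{m+1}\br{x}^\alpha$ at every point
$x$. This relation is preserved by composition on the right with $y_r$. If $a$ has size
$\delta$, so has $b_r$, and $(D\Phi_{b_r^k})\Phi_{\Gamma^j}\approx0$ for $j+k>m$ by the
product rule. So \eqref{eq:lejay} with $f=\Id$ gives
\begin{equation}\label{eq:key}
\Phi_a\circ y_1\approx\Phi_{e^\Gamma a},\qquad\text{and in particular}\qquad
y_1\approx\Phi_{e^\Gamma}.
\end{equation}
By Assumption \ref{hyp:time}, we also have
\[
\Phi^u_{\bZ_{tu}}-\Phi^s_{\bZ_{tu}}
=\sum_{1\le|I|\le m}X^I_{tu}\big(F_I(u,\cdot)-F_I(s,\cdot)\big)\approx0,
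\]
since $|X^I_{tu}|(u-s)^{m/p}\lesssim\delta^{m+1}$. Hence
\[
\nu_{tu}\circ\nu_{us}\approx\Phi^u_{\bZ_{tu}}\circ\nu_{us}
\approx\Phi^s_{\bZ_{tu}}\circ\nu_{us}
\approx\Phi^s_{\bZ_{us}\bZ_{tu}}=\Phi^s_{\bZ_{ts}}\approx\nu_{ts},
\]
which is \eqref{eq:defect}. Next, \eqref{eq:key} gives
$\nu_{ts}-\mu_{ts}\approx w_{ts}-(t-s)V_0(s,\cdot)$. By Assumption \ref{hyp:time}, the
right-hand side is at most a multiple of
$(t-s)^\theta\br{x}^\alpha\le\delta^{m+1}\br{x}^\alpha$, and \eqref{eq:munu} follows.

Finally, take the first $\Gamma$ in \eqref{eq:gamma} and $a=1$. Then $\cL_{e^\Gamma}f$ is the
expression between braces in Theorem \ref{thm:main}\,(ii), and the case $f=\Id$ is contained
in \eqref{eq:key}. For $f\in C^{m+1}_b$, \eqref{eq:leibniz} gives
$|D(\cL_{b_r^k}f)(x)|\lesssim\|f\|_{C^{m+1}_b}\delta^k\br{x}^{\alpha m}$. The right-hand side
of \eqref{eq:lejay} is thus at most a multiple of
$\|f\|_{C^{m+1}_b}\delta^{m+1}\br{x}^{\alpha(m+1)}$.
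\end{proof}

\subsection{A distance on the tangent bundle}

For $P=(x,v)\in\RR^d\times\RR^d$, define the norm
\[
\|(\xi,\zeta)\|_P:=\frac1{\br{x}^\alpha}\Big(|\xi|+\frac{|\zeta|}{\br{v}}\Big).
\]
Let $\varrho(P,P')$ be the infimum of the lengths $\int_0^1\|\dot P_r\|_{P_r}\,dr$ of the
piecewise $C^1$ paths from $P$ to $P'$.

\begin{lem}\label{lem:dist}
Let $P=(x,v)$ and $P'=(x',v')$.
\begin{enumerate}
\item[(a)] Let $U_P$ be the set of $(x'',v'')$ with $|x''-x|\le\br{x}/2$ and
$|v''-v|\le\br{v}/2$. Then $\varrho(Q,Q')\le4\|Q-Q'\|_P$ for $Q,Q'\in U_P$.
\item[(b)] If $\varrho(P,P')<1$, then $|x'-x|\le e\br{x}^\alpha\varrho(P,P')$ and
$\br{v'}\le\br{v}\exp(e\br{x}^\alpha)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $U_P$ is convex, and $\|\cdot\|_Q\le4\|\cdot\|_P$ for $Q\in U_P$. Use the
segment.

(b) Let $(x_r,v_r)$ be a path of length $l<1$ from $P$ to $P'$. Since $\alpha\le1$, we have
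$\int|\dot x_r|/\br{x_r}\le l$, so $\br{x_r}\le e\br{x}$ along the path. Therefore
\[
\int_0^1|\dot x_r|\,dr+\int_0^1\frac{|\dot v_r|}{\br{v_r}}\,dr\le e\br{x}^\alpha\,l.
\]
The first integral is at least $|x'-x|$, and the second is at least
$\log(\br{v'}/\br{v})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:many}]
Lift a differentiable map $h$ to $\widehat h(x,v):=(h(x),Dh(x)v)$. By the chain rule,
lifting commutes with composition. We claim that there is a constant $K$ such that, for
$s\le u\le t$ with $\delta=\delta_{ts}$ below a small constant, and for all $P$ and $Q$,
\begin{align}
\varrho\big(\widehat\nu_{tu}\widehat\nu_{us}P,\widehat\nu_{ts}P\big)&\le K\delta^{m+1},
\label{eq:A}\\
\varrho\big(\widehat\nu_{ts}P,\widehat\nu_{ts}Q\big)&\le(1+K\delta)\,\varrho(P,Q).
\label{eq:B}
\end{align}
Indeed, by \eqref{eq:near}, each lifted map moves $x$ by at most $C\delta\br{x}$ and $v$ by
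at most $C\delta\br{v}$. For small $\delta$, the two points in \eqref{eq:A} thus lie in
$U_P$. Their difference is $(g(x),Dg(x)v)$, so \eqref{eq:A} follows from Lemma
\ref{lem:dist}\,(a) and \eqref{eq:defect}. The differential of $\widehat\nu_{ts}$ at $P$
sends $(\xi,\zeta)$ to $\big(D\nu_{ts}\,\xi,\ D\nu_{ts}\,\zeta+D^2\nu_{ts}(\xi,v)\big)$. By
\eqref{eq:near} again, the norm of this vector at $\widehat\nu_{ts}P$ is at most
\[
\frac1{(1-C\delta)^2\br{x}^\alpha}
\Big((1+C\delta)|\xi|+\frac{(1+C\delta)|\zeta|+C\delta|\xi||v|}{\br{v}}\Big)
\le(1+K\delta)\,\|(\xi,\zeta)\|_P.
\]
Lengths are multiplied by at most $1+K\delta$, which is \eqref{eq:B}.

We can now run Davie's induction. Choose $\delta_0$ so small that the claim holds for
$\delta\le\delta_0$ and that $\kappa:=(2+K\delta_0)2^{-\theta}<1$; this is possible since
$\theta>1$. Set $L:=2K/(1-\kappa)$. Fix a partition $\pi$ of a short interval, and for
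$s\le t$ in $\pi$ set
\[
r_{ts}:=\sup_P\varrho\big(\widehat\nu^{\,\pi}_{ts}P,\widehat\nu_{ts}P\big).
\]
For $u\in\pi\cap[s,t]$, insert the points $\widehat\nu_{tu}\widehat\nu^{\,\pi}_{us}P$ and
$\widehat\nu_{tu}\widehat\nu_{us}P$. Then \eqref{eq:A} and \eqref{eq:B} give
\begin{equation}\label{eq:rec}
r_{ts}\le r_{tu}+(1+K\delta_0)\,r_{us}+K\delta_{ts}^{m+1}.
\end{equation}
We show that $r_{ts}\le L\delta_{ts}^{m+1}$, by induction on the number of steps of $\pi$
in $[s,t]$. If there is at most one step, then $r_{ts}=0$. Otherwise, let $u<u'$ be the
consecutive points of $\pi$ with $u\le\frac{s+t}2<u'$. The intervals $[s,u]$ and $[u',t]$
have fewer steps than $[s,t]$ and at most half its length, and $r_{u'u}=0$. Applying
\eqref{eq:rec} to $(s,u,t)$ and then to $(u,u',t)$, we get
\[
r_{ts}\le r_{tu'}+(1+K\delta_0)\,r_{us}+2K\delta_{ts}^{m+1}
\le(\kappa L+2K)\,\delta_{ts}^{m+1}=L\delta_{ts}^{m+1}.
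\]

Decrease $\delta_0$, keeping $L$, so that $L\delta_0^{m+1}<1$. Apply Lemma
\ref{lem:dist}\,(b) to the points $\widehat\nu_{ts}(x,v)$ and
$\widehat\nu^{\,\pi}_{ts}(x,v)$, with $|v|\le1$. Since $\br{\nu_{ts}(x)}\lesssim\br{x}$ and
$\br{D\nu_{ts}(x)v}\lesssim1$, its two conclusions are the two bounds \eqref{eq:many}.
\end{proof}

\section{Consequences and extensions}\label{sec:ext}

\subsection{Lipschitz bound and rate of convergence}

Passing to the limit in \eqref{eq:many} and \eqref{eq:cauchy} gives the following.

\begin{cor}
Let $t-s\le c_1(1+\|\bX\|)^{-p}$. For every $R$, the map $\varphi_{ts}$ is Lipschitz on
$B_R$ with constant $e^{C(1+R)^\alpha}$, and every partition $\pi$ of $[s,t]$ satisfies
\[
\sup_{x\in B_R}|\varphi_{ts}(x)-\nu^\pi_{ts}(x)|\le C_R\,(1+\|\bX\|)^{m+1}|\pi|^{\theta-1}.
\]
\end{cor}

\subsection{Rough paths of finite $p$-variation}

This setting is also treated in \cite{BC}. Let $\omega$ be a control, that is, a continuous
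superadditive function of intervals that vanishes on the diagonal. Replace the H\"older
condition on $\bX$ by $|X^k_{ts}|\le\omega(s,t)^{k/p}$, and assume, as one may, that
$t-s\le\omega(s,t)$.

\begin{cor}
Under Assumptions \ref{hyp:space} and \ref{hyp:time}, exactly one flow satisfies Definition
\ref{def:sol} with $\omega(s,t)$ in place of $t-s$. For this flow,
$|\varphi_{ts}(x)-\mu_{ts}(x)|\lesssim\br{x}^\alpha\omega(s,t)^\theta$ whenever
$\omega(s,t)\le c_1$.
\end{cor}

\begin{proof}
Set $\delta_{ts}:=\omega(s,t)^{1/p}$. Section \ref{sec:one} only uses the monotonicity of
$\delta$ and the bounds $|X^k_{ts}|\le\delta_{ts}^k$ and $t-s\le\delta_{ts}^p$. In the
induction, let $u$ be the last point of $\pi\cap[s,t]$ with
$\omega(s,u)\le\omega(s,t)/2$. The next point $u'$ satisfies
$\omega(u',t)\le\omega(s,t)/2$ by superadditivity, so Proposition \ref{prop:many} holds. In
\eqref{eq:local}, replace $t_{i+1}-t_i$ by $\omega(t_i,t_{i+1})$. The sum of these numbers
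is at most $\omega(s,t)$, and their maximum tends to $0$ with the mesh. Existence and
uniqueness then follow as in Section \ref{sec:flows}.
\end{proof}

\end{document}
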